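\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\textwidth20mm \advance\hoffset-10mm
\advance\textheight20mm \advance\voffset-10mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\Ent{\operatorname{Ent}}

\begin{document}

\title[Sharp Hardy--Littlewood--Sobolev inequality for Dunkl transform]
{Sharp Hardy--Littlewood--Sobolev inequality\\ for Dunkl transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp constant and all extremal functions in the
$(L^p,L^{p'})$ Hardy--Littlewood--Sobolev inequality for the Dunkl--Riesz
potential, for every root system, every nonnegative multiplicity function and
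every order of the potential. This extends the theorem of E.~H.~Lieb and proves
a conjecture of A.~Velicu on the Dunkl--Sobolev inequality. The proof goes
through a sharp Gaussian logarithmic Sobolev inequality for Dunkl operators. We
also determine the exact range of parameters in the weighted strong and weak
$(L^p,L^q)$ inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Equip $\R^d$ with the scalar product $\<x,y\>$, the norm $|x|$ and the measure
$(2\pi)^{-d/2}dx$. We write $p'$ for the exponent conjugate to $p$ and $\chi_E$
for the indicator of a set $E$. The signs $\lesssim$, $\gtrsim$ and $\asymp$
hide positive constants that depend only on the fixed parameters.

For $0<\alpha<d$, let $I_\alpha=(-\Delta)^{-\alpha/2}$ be the Riesz potential,
and let $\mathbf{c}(\alpha,\beta,\gamma,p,q,d)$ be the least constant in the
Stein--Weiss inequality \cite{SW}
\[
\bigl\||x|^{-\gamma}I_\alpha f\bigr\|_q\le
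\mathbf{c}(\alpha,\beta,\gamma,p,q,d)\bigl\||x|^{\beta}f\bigr\|_p .
\]
For real $n>\alpha>0$ put
\[
S(\alpha,n)=2^{-\alpha/2}\,
\frac{\Gamma(\frac{n-\alpha}{2})}{\Gamma(\frac{n+\alpha}{2})}
\Bigl(\frac{\Gamma(n)}{\Gamma(n/2)}\Bigr)^{\alpha/n}.
\]
The basic sharp result with $p<q$ is due to E.~H.~Lieb \cite{Lie}.

\begin{theorem}\label{thmLieb}
If $0<\alpha<d$ and $p=\frac{2d}{d+\alpha}$, then
\[
\mathbf{c}(\alpha,0,0,p,p',d)=\mathbf{c}(\tfrac\alpha2,0,0,p,2,d)^2
=\mathbf{c}(\tfrac\alpha2,0,0,2,p',d)^2=S(\alpha,d).
\]
\end{theorem}

Our aim is to prove this theorem in Dunkl analysis, for which we refer to
\cite{Ros02}. Fix a root system $R\subset\R^d$ with positive subsystem $R_+$
and reflections $\sigma_a$, $a\in R$. Let $k\colon R\to[0,\infty)$ be invariant
under these reflections. The Dunkl operators and the Dunkl Laplacian are
\[
T_j=D_j+\sum_{a\in R_+}k(a)\<a,e_j\>\delta_a,\qquad
\delta_af(x)=\frac{f(x)-f(\sigma_ax)}{\<a,x\>},\qquad
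\Delta_k=\sum_{j=1}^dT_j^2,
\]
where $D_j=\partial/\partial x_j$. The Dunkl measure and its homogeneous
dimension are
\[
d\mu_k(x)=c_k\prod_{a\in R_+}|\<a,x\>|^{2k(a)}\,dx,\qquad
d_k=d+2\sum_{a\in R_+}k(a),
\]
with $c_k$ chosen so that $\int e^{-|x|^2/2}\,d\mu_k=1$. From now on $\|f\|_p$
is the norm in $L^p=L^p(\R^d,d\mu_k)$, and $(f,g)=\int fg\,d\mu_k$.

The D-Riesz potential $I_\alpha^k=(-\Delta_k)^{-\alpha/2}$, $0<\alpha<d_k$, was
introduced by S.~Thangavelu and Y.~Xu \cite{TX}; see \eqref{eqRiesz} below. Let
$\mathbf{c}_k(\alpha,\beta,\gamma,p,q,d)$ be the least constant in
\begin{equation}\label{eqSW}
\bigl\||x|^{-\gamma}I_\alpha^kf\bigr\|_q\le
\mathbf{c}_k(\alpha,\beta,\gamma,p,q,d)\bigl\||x|^{\beta}f\bigr\|_p,
\qquad f\in\mathcal{S}(\R^d).
\end{equation}
Its weak form for $p=1$ is
\begin{equation}\label{eqWeak}
\mu_k\bigl\{x\colon |x|^{-\gamma}|I_\alpha^kf(x)|>\lambda\bigr\}\lesssim
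\bigl(\bigl\||x|^{\beta}f\bigr\|_1/\lambda\bigr)^q,
\qquad f\in\mathcal{S}(\R^d),\ \lambda>0.
\end{equation}
Unweighted boundedness was established in \cite{TX,HMS}. D.~V.~Gorbachev,
V.~I.~Ivanov and S.~Yu.~Tikhonov \cite{GIT} computed $\mathbf{c}_k$ for $p=q$,
and for $p<q$ they gave the following sufficient conditions.

\begin{theorem}\label{thmGIT}
Suppose that $1\le p\le q<\infty$, $q>1$, $0<\alpha<d_k$,
$\gamma<\frac{d_k}{q}$, $\gamma+\beta\ge0$, and
\begin{equation}\label{eqScal}
\alpha-\gamma-\beta=d_k\Bigl(\frac1p-\frac1q\Bigr).
\end{equation}
Then $\mathbf{c}_k(\alpha,\beta,\gamma,p,q,d)$ is finite when $p>1$ and
$\beta<\frac{d_k}{p'}$, and \eqref{eqWeak} holds when $p=1$ and $\beta\le0$.
\end{theorem}

We sharpen Theorem~\ref{thmGIT} in two ways. First, we compute the constant in
all three cases of Theorem~\ref{thmLieb}. Let $\mathcal{N}_k$ be the subspace
of vectors orthogonal to every root $a$ with $k(a)>0$.

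\begin{theorem}\label{thmHLS}
Let $R$ and $k\ge0$ be arbitrary, $0<\alpha<d_k$, and
$p=\frac{2d_k}{d_k+\alpha}$.

\textup{(a)} For all $f_1,f_2\in L^p$,
\begin{equation}\label{eqHLS}
|(f_1,I_\alpha^kf_2)|\le S(\alpha,d_k)\|f_1\|_p\|f_2\|_p,
\end{equation}
and
\[
\mathbf{c}_k(\alpha,0,0,p,p',d)=\mathbf{c}_k(\tfrac\alpha2,0,0,p,2,d)^2
=\mathbf{c}_k(\tfrac\alpha2,0,0,2,p',d)^2=S(\alpha,d_k).
\]

\textup{(b)} Nonzero $f_1,f_2$ give equality in \eqref{eqHLS} if and only if
both are constant multiples of the same function
\[
(b^2+|x-x_0|^2)^{-(d_k+\alpha)/2},\qquad b>0,\quad x_0\in\mathcal{N}_k.
\]
\end{theorem}

Second, we find the whole range of the weighted inequalities. It involves one
more dimension, the largest local dimension of $\mu_k$ away from the origin:
\[
d_k^*=d+2\max_{x\ne0}\sum_{a\in R_+\colon\<a,x\>=0}k(a).
\]

\begin{theorem}\label{thmRange}
Let $1\le p\le q<\infty$, $q>1$, $0<\alpha<d_k$, and $\beta,\gamma\in\R$.
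Consider the condition
\begin{equation}\label{eqLoc}
\alpha\ge d_k^*\Bigl(\frac1p-\frac1q\Bigr).
\end{equation}

\textup{(a)} For $p>1$, the constant $\mathbf{c}_k(\alpha,\beta,\gamma,p,q,d)$
is finite if and only if \eqref{eqScal} and \eqref{eqLoc} hold,
$\gamma<\frac{d_k}{q}$, and $\beta<\frac{d_k}{p'}$.

\textup{(b)} For $p=1$, inequality \eqref{eqWeak} is true if and only if
\eqref{eqScal} and \eqref{eqLoc} hold, $\gamma\le\frac{d_k}{q}$, and
$\beta\le0$.
\end{theorem}

Under \eqref{eqScal}, condition \eqref{eqLoc} reads
$\gamma+\beta\ge-(d_k-d_k^*)(\frac1p-\frac1q)$. We have $d_k^*<d_k$ exactly
when $\mathcal{N}_k=\{0\}$. In that case, for $p<q$, the classical restriction
$\gamma+\beta\ge0$ is not necessary. For instance, $d_k^*=1$ whenever $d=1$.

Theorem~\ref{thmHLS} has a dual form on the homogeneous Sobolev space
$I^k_{\alpha/2}(L^2)$, in which $\mathcal{S}(\R^d)$ is dense.

\begin{corollary}\label{corSob}
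If $0<\alpha<d_k$ and $u\in I^k_{\alpha/2}(L^2)$, then
\[
\|u\|_{2d_k/(d_k-\alpha)}^2\le S(\alpha,d_k)\,\|(-\Delta_k)^{\alpha/4}u\|_2^2.
\]
Equality holds exactly for the multiples of
$(b^2+|x-x_0|^2)^{-(d_k-\alpha)/2}$, $b>0$, $x_0\in\mathcal{N}_k$. In
particular, for $d_k>2$ we have the sharp inequality
\[
\|u\|_{2d_k/(d_k-2)}^2\le\frac{2}{d_k(d_k-2)}
\Bigl(\frac{\Gamma(d_k)}{\Gamma(d_k/2)}\Bigr)^{2/d_k}\sum_{j=1}^d\|T_ju\|_2^2.
\]
\end{corollary}

For the last inequality, A.~Velicu \cite[Sect.~6]{Vel} bounded the best
constant from both sides and conjectured that it is attained on a radial
function. Corollary~\ref{corSob} proves this conjecture. S.~Adhikari,
V.~P.~Anoop and S.~Parui \cite{AAP} studied the existence of extremals for that
inequality and for \eqref{eqSW} with $p=2$. Further weighted estimates for
$I_\alpha^k$ are given in \cite{GI}. We do not compute $\mathbf{c}_k$ for the
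remaining parameters with $p<q$; for most of them no formula is known even when
$k\equiv0$.

Lieb's proof of Theorem~\ref{thmLieb} uses the Riesz rearrangement inequality,
and the proof of R.~L.~Frank and Lieb \cite{FL} uses the whole conformal group.
Neither tool is available for general $k$, so we proceed differently, in two
steps.

The first step is the Gaussian logarithmic Sobolev inequality of L.~Gross
\cite{Gro} for Dunkl operators, with the classical constant. Versions with
non-sharp constants are in \cite{Vel2}. Like O.~Rothaus \cite{Rot}, we use the
Euler--Lagrange equation of a minimizer, and we combine it with induction on
the degree of a polynomial. A variational method involving a derivation was
recently applied to sharp logarithmic Sobolev inequalities on free groups by
G.~Yao \cite{Yao}. As in the classical case \cite{Bec,BL}, the resulting
hypercontractivity amounts to a sharp Young inequality for the heat kernel.

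The second step deduces \eqref{eqHLS} from this Young inequality. We write
$f_1,f_2$ as superpositions of exponentials and choose the Lebesgue exponents
for each pair of exponentials by a planar Brenier map. The pattern of a
determinant inequality followed by integration by parts comes from the transport
proofs in \cite{Bar,CNV}. We are not aware of an earlier deduction of Lieb's
theorem from the sharp Young inequality, even for $k\equiv0$.

Section~2 collects facts on the heat kernel, the Gaussian measure and mass
transport. The first step is carried out in Section~3 and the second in
Section~4. Theorem~\ref{thmRange} is proved in Section~5, which does not depend
on Sections~3 and~4.

\section{Notations and auxiliary statements}

Throughout the rest of the paper $\nu=d_k/2$.

\subsection{The heat kernel and the Riesz potential.}
The Dunkl kernel $E_k(\cdot,y)$ solves $T_jf=y_jf$, $f(0)=1$. It is symmetric,
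and $E_k(tx,y)=E_k(x,ty)$. By a theorem of M.~R\"osler \cite{Ros99},
$E_k(x,y)=\int e^{\<x,\eta\>}\,d\mu_y^k(\eta)$, where $\mu_y^k$ is a
probability measure on the ball $|\eta|\le|y|$.

The semigroup $H_s=e^{s\Delta_k/2}$ has the following kernel with respect to
$\mu_k$ \cite{Ros98}:
\begin{equation}\label{eqHeat}
\begin{aligned}
h_s(x,y)&=s^{-\nu}e^{-(|x|^2+|y|^2)/(2s)}E_k(x/s,y)\\
&=s^{-\nu}\int\exp\Bigl(-\frac{|x-\eta|^2+|y|^2-|\eta|^2}{2s}\Bigr)\,d\mu_y^k(\eta).
\end{aligned}
\end{equation}
This kernel is positive and symmetric, and has integral $1$ in each variable.
The semigroup is contractive and strongly continuous on $L^p$, $1\le p<\infty$.
By \eqref{eqHeat},
\begin{equation}\label{eqCrude}
s^{-\nu}e^{-(|x|+|y|)^2/(2s)}\le h_s(x,y)\le s^{-\nu}e^{-(|x|-|y|)^2/(2s)}.
\end{equation}
Since $h_{1/t}(x,0)=t^\nu e^{-t|x|^2/2}$, the semigroup property gives
\begin{equation}\label{eqGauss}
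\int e^{-t|x|^2/2}\,d\mu_k=t^{-\nu},\qquad
\bigl(e^{-t_1|x|^2/2},H_se^{-t_2|x|^2/2}\bigr)=(t_1+t_2+st_1t_2)^{-\nu}.
\end{equation}

In terms of $H_s$, the representation of the potential in \cite[Sect.~2]{GIT}
is
\begin{equation}\label{eqRiesz}
I_\alpha^kf(x)=\frac{2^{-\alpha/2}}{\Gamma(\alpha/2)}
\int_0^\infty s^{\alpha/2-1}H_sf(x)\,ds=\int\Phi(x,y)f(y)\,d\mu_k(y).
\end{equation}
We use it as the definition whenever $f\ge0$ or the integral converges
absolutely. The beta integral shows that
$I^k_{\alpha/2}I^k_{\alpha/2}f=I^k_\alpha f$ for $f\ge0$. The kernel $\Phi$ is
symmetric and homogeneous of degree $\alpha-d_k$, and \eqref{eqCrude} yields
\begin{equation}\label{eqPhi}
(|x|+|y|)^{\alpha-d_k}\lesssim\Phi(x,y)\lesssim\bigl||x|-|y|\bigr|^{\alpha-d_k}.
\end{equation}

In Section~5 we also need the following estimates from
\cite[Sects.~3, 4]{ADH}, in which $\mathcal{B}(x,r)$ is a Euclidean ball:
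\begin{gather}
\mu_k(\mathcal{B}(x,r))\asymp r^d\prod_{a\in R_+}(|\<a,x\>|+r)^{2k(a)},
\label{eqVol}\\
h_s(x,y)\lesssim\mu_k(\mathcal{B}(x,\sqrt s))^{-1}\quad\text{for all }x,y,
\label{eqUp}\\
h_s(x,y)\gtrsim\mu_k(\mathcal{B}(x,\sqrt s))^{-1}\quad\text{for }|x-y|\le\sqrt s.
\label{eqLow}
\end{gather}

\subsection{The Gaussian measure.}
Put
\[
d\omega_k=e^{-|x|^2/2}\,d\mu_k,\qquad L=-\Delta_k+\<x,\nabla\>,\qquad
\E(u)=\int u\,Lu\,d\omega_k .
\]
Let $\mathcal{P}_n$ be the space of real polynomials of degree at most $n$,
with $\mathcal{P}_{-1}=\{0\}$. Let $U_1,\dots,U_m$ be the list of operators
\[
D_j\quad(1\le j\le d),\qquad \sqrt{k(a)/2}\,|a|\,\delta_a\quad(a\in R_+).
\]
Each of them maps $\mathcal{P}_n$ into $\mathcal{P}_{n-1}$.

If $u$ is a polynomial, $w\in C^1(\R^d)$, and $w,\nabla w$ grow at most
polynomially, then
\begin{equation}\label{eqForm}
\int w\,Lu\,d\omega_k=\sum_{i=1}^m\int U_iu\,U_iw\,d\omega_k .
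\end{equation}
To see this, use the formula \cite{Ros02}
\[
\Delta_ku=\Delta u+\sum_{a\in R_+}k(a)\,
\frac{2\<\nabla u,a\>-|a|^2\delta_au}{\<a,x\>}.
\]
The differential part of $Lu$ equals
$-\varrho^{-1}\operatorname{div}(\varrho\nabla u)$, where $\varrho$ is the
density of $\omega_k$, and is integrated by parts. In the term containing
$\delta_au$ we average over $x\mapsto\sigma_ax$. This map preserves $\delta_au$
and $\omega_k$ and changes the sign of $\<a,x\>$.

Thus $L$ is symmetric on polynomials. Since $L-n$ maps $\mathcal{P}_n$ into
$\mathcal{P}_{n-1}$, we have $L=n$ on the orthogonal complement
$\mathcal{H}_n$ of $\mathcal{P}_{n-1}$ in $\mathcal{P}_n$.

Polynomials are dense in $L^2(d\omega_k)$. Hence $L$ is essentially
self-adjoint on them, and they form a core for $\E$. By Mehler's formula
\cite{Ros98}, with $r=e^{-t}$,
\begin{multline}\label{eqMehler}
\int g_1\,e^{-tL}g_2\,d\omega_k
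=(1-r^2)^{-\nu}\iint g_1(x)g_2(y)\\
\times\exp\Bigl(-\frac{|x|^2+|y|^2}{2(1-r^2)}\Bigr)
E_k\Bigl(\frac{rx}{1-r^2},y\Bigr)\,d\mu_k(x)\,d\mu_k(y).
\end{multline}
In particular, $e^{-tL}$ is a symmetric Markov semigroup.

\begin{lemma}\label{lemBochner}
For every real polynomial $u$,
\[
\E(u)+\sum_{i=1}^m\E(U_iu)\le\int(Lu)^2\,d\omega_k .
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm in $L^2(d\omega_k)$, and let $Q_j$ be the
orthogonal projection onto $\bigoplus_{n\ge j}\mathcal{H}_n$. For any
polynomial $w$ we have $\|w\|^2+\E(w)=\sum_{j\ge0}\|Q_jw\|^2$. Since
$u-Q_{j+1}u\in\mathcal{P}_j$ and $U_i$ lowers the degree,
$Q_jU_iu=Q_jU_iQ_{j+1}u$. Hence, by \eqref{eqForm},
\begin{align*}
\E(u)+\sum_i\E(U_iu)&=\sum_{j\ge0}\sum_i\|Q_jU_iu\|^2\\
&\le\sum_{j\ge0}\sum_i\|U_iQ_{j+1}u\|^2=\sum_{j\ge0}\E(Q_{j+1}u).
\end{align*}
If $u=\sum u_n$ with $u_n\in\mathcal{H}_n$, the last sum is
$\sum n^2\|u_n\|^2=\|Lu\|^2$.
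\end{proof}

\subsection{Mass transport on a triangle.}
Let
\[
\Sigma=\{(A,B)\colon A,B>0,\ A+B<1\},\qquad C=1-A-B.
\]
We use the theorem of Y.~Brenier and R.~McCann in the following form
\cite{Bre,McC95,McC97}.

\begin{lemma}\label{lemBrenier}
Let $\Pi$ be a positive probability density on $\Sigma$, and let $\Pi'$ be a
probability density on $\R^2$. There is a convex function
$\varphi\colon\Sigma\to\R$ whose gradient pushes $\Pi$ forward to $\Pi'$, and
\[
\Pi=\Pi'(\nabla\varphi)\det D^2\varphi\quad\text{a.e. on }\Sigma .
\]
Here $D^2\varphi$ is the Alexandrov Hessian, that is, the almost everywhere
derivative of $\nabla\varphi$.
\end{lemma}

For a symmetric $2\times2$ matrix $M$ we write
\[
m_1=M_{11},\qquad m_2=M_{22},\qquad m_3=M_{11}-2M_{12}+M_{22}.
\]
The next statement is the computation of the Gaussian optimum in Young's
convolution inequality \cite{Bec,BL}. We include a short proof.

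\begin{lemma}\label{lemDet}
Let $(A,B)\in\Sigma$. Among positive definite matrices $M$, the ratio
$\det M/(m_1^{1-B}m_2^{1-A}m_3^{1-C})$ is maximal exactly at the positive
multiples of
\[
M^0=\begin{pmatrix}1/A+1/C&1/C\\ 1/C&1/B+1/C\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Let $M$ be the Gram matrix of $y_1,y_2\in\R^2$. Denote by
$\theta_1,\theta_2,\theta_3$ the angles of the triangle with vertices
$y_1,y_2,0$, in this order. Then
\[
\det M=m_1m_3\sin^2\theta_1=m_2m_3\sin^2\theta_2=m_1m_2\sin^2\theta_3 .
\]
So the logarithm of the ratio is
$2(A\ln\sin\theta_1+B\ln\sin\theta_2+C\ln\sin\theta_3)$. This function is
strictly concave on the set $\theta_i>0$, $\sum\theta_i=\pi$. The numbers
$\sqrt{\det M}\cot\theta_i$ equal $M_{11}-M_{12}$, $M_{22}-M_{12}$ and
$M_{12}$. For $M=M^0$ we get $A\cot\theta_1=B\cot\theta_2=C\cot\theta_3$, which
is the condition for a critical point. Finally, the angles determine $M$ up to
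a factor.
\end{proof}

\section{Sharp logarithmic Sobolev and Young inequalities}

Write
$\Ent(u^2)=\int u^2\ln u^2\,d\omega_k-\int u^2\,d\omega_k\,\ln\int u^2\,d\omega_k$.

\begin{theorem}\label{thmLSI}
For every $R$, every $k\ge0$ and every real $u$ in the domain of $\E$,
\begin{equation}\label{eqLSI}
\Ent(u^2)\le2\,\E(u).
\end{equation}
The constant $2$ is sharp.
\end{theorem}

\begin{proof}
Sharpness follows from $u=1+\varepsilon x_1$, $\varepsilon\to0$. Since
polynomials form a core, Fatou's lemma reduces \eqref{eqLSI} to
$u\in\mathcal{P}_n$. We use induction on $n$, the case $n=0$ being trivial.

Assume \eqref{eqLSI} on $\mathcal{P}_{n-1}$. By Jensen's inequality, for
$w\in\mathcal{P}_{n-1}$ and any positive integrable $g$,
\begin{equation}\label{eqGibbs}
\int w^2\ln g\,d\omega_k\le2\,\E(w)+\int w^2\,d\omega_k\,\ln\int g\,d\omega_k .
\end{equation}
The functional $J(u)=\E(u)-\int u^2\ln|u|\,d\omega_k$ is of class $C^1$ on the
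finite-dimensional space $\mathcal{P}_n$. Let $u$ minimize it on the sphere
$\int u^2\,d\omega_k=1$. We have to show that $J(u)\ge0$. If $\E(u)=0$, then
$u=\pm1$ and $J(u)=0$. So assume $\E(u)>0$.

The Lagrange multiplier rule gives
\[
\int(Lu-u\ln|u|)\,w\,d\omega_k=J(u)\int uw\,d\omega_k,\qquad w\in\mathcal{P}_n,
\]
where the multiplier is found by taking $w=u$. The choice
$w=Lu\in\mathcal{P}_n$ yields
\begin{equation}\label{eqEL}
J(u)\,\E(u)=\int(Lu)^2\,d\omega_k-\int u\ln|u|\,Lu\,d\omega_k .
\end{equation}

For $0<\varepsilon<1$ put
$\psi_\varepsilon(t)=\int_0^t(1+\frac12\ln(\tau^2+\varepsilon))\,d\tau$. Then
$|\psi_\varepsilon(t)|\lesssim1+t^2$ uniformly in $\varepsilon$, and
$\psi_\varepsilon(t)\to t\ln|t|$ as $\varepsilon\to0$. For $0\le\theta\le1$ let
$u_{i,\theta}=u$ if $U_i$ is a derivative, and let
$u_{i,\theta}=(1-\theta)u+\theta\,u\circ\sigma_a$ if $U_i$ corresponds to the
root $a$. In both cases
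\[
U_i\bigl(\psi_\varepsilon(u)\bigr)=U_iu\int_0^1\psi_\varepsilon'(u_{i,\theta})\,d\theta,
\qquad \int u_{i,\theta}^2\,d\omega_k\le1,
\]
the latter because $\sigma_a$ preserves $\omega_k$. Now apply \eqref{eqForm},
and then \eqref{eqGibbs} with $w=U_iu\in\mathcal{P}_{n-1}$ and
$g=u_{i,\theta}^2+\varepsilon$:
\begin{align*}
\int\psi_\varepsilon(u)\,Lu\,d\omega_k
&=\E(u)+\frac12\sum_i\int_0^1\!\!\int(U_iu)^2\ln(u_{i,\theta}^2+\varepsilon)\,d\omega_k\,d\theta\\
&\le\E(u)+\sum_i\E(U_iu)+\frac12\,\E(u)\ln(1+\varepsilon).
\end{align*}
Let $\varepsilon\to0$ and use Lemma~\ref{lemBochner}. It follows that the
right-hand side of \eqref{eqEL} is nonnegative, and so $J(u)\ge0$.
\end{proof}

\begin{theorem}\label{thmYoung}
Let $s>0$, $A,B>0$, $C=1-A-B\ge0$, and $F_1,F_2\ge0$. Then
\begin{equation}\label{eqYoung}
(F_1,H_sF_2)\le
\Bigl(\frac{A^AB^BC^C\,s^{-C}}{(1-A)^{1-A}(1-B)^{1-B}}\Bigr)^{\nu}
\|F_1\|_{1/(1-B)}\|F_2\|_{1/(1-A)},
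\end{equation}
where $0^0=1$. If $C>0$, equality holds for $F_i=e^{-t_i|x|^2/2}$ with
$t_1=\frac{C}{sB}$, $t_2=\frac{C}{sA}$.
\end{theorem}

\begin{proof}
For $C=0$ this is the contractivity of $H_s$. Let $C>0$ and put
\[
p_1=\frac1{1-B},\quad p_2=\frac1{1-A},\quad \tau_i=p_it_i,\quad
r^2=e^{-2t}=(p_1-1)(p_2-1).
\]
Gross's theorem holds for all symmetric Markov semigroups (\cite{Gro},
\cite[Sect.~6.1]{DS}). It says that \eqref{eqLSI} makes $e^{-tL}$ a contraction
from $L^p(d\omega_k)$ to $L^q(d\omega_k)$ when $p>1$ and $q-1=e^{2t}(p-1)$.
Therefore
\begin{equation}\label{eqHyper}
\int g_1\,e^{-tL}g_2\,d\omega_k\le
\|g_1\|_{L^{p_1}(d\omega_k)}\|g_2\|_{L^{p_2}(d\omega_k)},
\end{equation}
with equality for $g_1=g_2=1$.

Since $1-r^2=Cp_1p_2$, we have
\[
\frac{\tau_i}{1-r^2}=t_i+\frac1s,\qquad
\frac{r\sqrt{\tau_1\tau_2}}{1-r^2}=\frac1s,\qquad
\frac{s\tau_1\tau_2}{1-r^2}=\frac{C}{sAB}.
\]
Define $g_i$ by $F_i(x)=g_i(\sqrt{\tau_i}\,x)e^{-t_i|x|^2/2}$. We dilate the
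two variables in \eqref{eqMehler} by $\sqrt{\tau_1}$ and $\sqrt{\tau_2}$ and
compare with \eqref{eqHeat}. Then \eqref{eqHyper} becomes
\[
\Bigl(\frac{C}{sAB}\Bigr)^{\nu}(F_1,H_sF_2)\le
\tau_1^{\nu(1-B)}\tau_2^{\nu(1-A)}\|F_1\|_{p_1}\|F_2\|_{p_2},
\]
which is \eqref{eqYoung}.
\end{proof}

\section{Proof of Theorem~\ref{thmHLS}}

Put $w_0(x)=1+|x|^2/2$. Let $w_1,w_2\colon\R^d\to(0,\infty]$ be measurable
functions with
\begin{equation}\label{eqNorm}
\int w_i^{-2\nu}\,d\mu_k=\int w_0^{-2\nu}\,d\mu_k=\frac{\Gamma(\nu)}{\Gamma(2\nu)}.
\end{equation}
For $i=0,1,2$ define
\[
\rho_i(\xi)=\frac{e^{2\nu\xi}}{\Gamma(\nu)}\int\exp(-e^{\xi}w_i)\,d\mu_k,
\qquad\xi\in\R .
\]
By \eqref{eqNorm}, these are positive continuous probability densities on $\R$.
By \eqref{eqGauss}, $\rho_0(\xi)=\exp(\nu\xi-e^\xi)/\Gamma(\nu)$.

For $z>0$ and $t_i=e^{\xi_i}$ let
\[
W(\xi_1,\xi_2)=(t_1t_2)^\nu\bigl(e^{-t_1w_1},H_{z/(t_1t_2)}e^{-t_2w_2}\bigr),
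\qquad Y(z)=\int_{\R^2}W\,d\xi_1\,d\xi_2 .
\]
We write $W^0$ and $Y^0$ for these quantities when $w_1=w_2=w_0$. Thus
\begin{equation}\label{eqW0}
W^0(\xi_1,\xi_2)=(t_1t_2)^\nu(t_1+t_2+z)^{-\nu}e^{-t_1-t_2}.
\end{equation}
The main point is the following comparison, in which $\alpha$ does not appear.

\begin{lemma}\label{lemMain}
For every $z>0$ we have $Y(z)\le Y^0(z)$.
\end{lemma}

\begin{proof}
Fix $z$. We apply \eqref{eqYoung} to $F_i=e^{-t_iw_i}$ with $s=z/(t_1t_2)$ and
express the norms through $\rho_i$. The total power of $t_1$ is
$\nu+\nu C-2\nu(1-B)=\nu(B-A)$, and that of $t_2$ is $\nu(A-B)$. Hence
\begin{multline}\label{eqW}
W(\xi_1,\xi_2)\le K(A,B)\,e^{-\nu(A-B)(\xi_1-\xi_2)}\\
\times\rho_1\bigl(\xi_1-\ln(1-B)\bigr)^{1-B}\rho_2\bigl(\xi_2-\ln(1-A)\bigr)^{1-A},
\end{multline}
where $K(A,B)$ depends only on $A,B,z,\nu$.

Taking $(A,B)=(\frac34,\frac14)$ and $(\frac14,\frac34)$ and using H\"older's
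inequality, we get $\int_\R W(\xi+l,\xi)\,d\xi\lesssim e^{-\nu|l|/2}$. So
\begin{equation}\label{eqMom}
0<Y(z)<\infty,\qquad\int_{\R^2}|\xi_1-\xi_2|\,W\,d\xi_1\,d\xi_2<\infty .
\end{equation}

Consider on $\Sigma$ the convex function
\[
\varphi^0=A\ln A+B\ln B+C\ln C+(A+B)\ln z .
\]
Its gradient $\nabla\varphi^0=(\ln\frac{zA}{C},\ln\frac{zB}{C})$ is a
diffeomorphism of $\Sigma$ onto $\R^2$. Its Hessian is the matrix $M^0$ of
Lemma~\ref{lemDet}, and $\det M^0=(ABC)^{-1}$. At $\xi=\nabla\varphi^0(A,B)$ we
have $st_1=C/B$ and $st_2=C/A$. By Theorem~\ref{thmYoung}, \emph{for
$w_1=w_2=w_0$ inequality \eqref{eqW} is an equality at this point.}

The function $\Pi=W^0(\nabla\varphi^0)\det M^0/Y^0(z)$ is a probability density
on $\Sigma$. By \eqref{eqW0},
\begin{equation}\label{eqPi}
\Pi(A,B)=\mathrm{const}\cdot(AB)^{\nu-1}C^{-\nu-1}e^{-z/C}.
\end{equation}
Let $\varphi$ be given by Lemma~\ref{lemBrenier} with $\Pi'=W/Y(z)$. The matrix
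$M=D^2\varphi$ is positive definite almost everywhere, since $\Pi>0$. Put
\begin{gather*}
X_1=\rho_1\bigl(\partial_A\varphi-\ln(1-B)\bigr)m_1,\qquad
X_2=\rho_2\bigl(\partial_B\varphi-\ln(1-A)\bigr)m_2,\\
l=\partial_A\varphi-\partial_B\varphi .
\end{gather*}
Let $X_i^0$, $l^0$, $m_i^0$ be the same expressions formed with $\varphi^0$ and
$\rho_0$. Lemma~\ref{lemBrenier}, inequality \eqref{eqW} at
$\xi=\nabla\varphi(A,B)$, and Lemma~\ref{lemDet} show that, a.e. on $\Sigma$,
\begin{equation}\label{eqPoint}
\begin{aligned}
\frac{Y(z)}{Y^0(z)}&=\frac{W(\nabla\varphi)\det M}{W^0(\nabla\varphi^0)\det M^0}\\
&\le e^{-\nu(A-B)(l-l^0)}
\Bigl(\frac{X_1}{X_1^0}\Bigr)^{1-B}\Bigl(\frac{X_2}{X_2^0}\Bigr)^{1-A}
\Bigl(\frac{m_3}{m_3^0}\Bigr)^{1-C}.
\end{aligned}
\end{equation}
We take logarithms, use $\ln t\le t-1$ and $m_3^0=(1-C)/(AB)$, and integrate
against $\Pi$. This gives
\begin{equation}\label{eqJ}
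\ln\frac{Y(z)}{Y^0(z)}\le J_1+J_2+J_3,
\end{equation}
where
\begin{gather*}
J_1=\int_\Sigma(1-B)\Bigl(\frac{X_1}{X_1^0}-1\Bigr)\Pi,\qquad
J_2=\int_\Sigma(1-A)\Bigl(\frac{X_2}{X_2^0}-1\Bigr)\Pi,\\
J_3=\int_\Sigma\bigl(AB(m_3-m_3^0)-\nu(A-B)(l-l^0)\bigr)\Pi .
\end{gather*}
The estimates below also show that these integrals converge absolutely.

\smallbreak
\underline{Estimates of $J_1$ and $J_2$.}\quad We have
\[
X_1^0=\frac{\tau^\nu e^{-\tau}}{\Gamma(\nu)}\,\frac{1-B}{AC},\qquad
\tau=\frac{zA}{C(1-B)}=\frac zC-\frac z{1-B}.
\]
Comparison with \eqref{eqPi} shows that $\Pi/X_1^0$ depends on $B$ only. For
almost every fixed $B$, the function $A\mapsto\partial_A\varphi-\ln(1-B)$ is
nondecreasing and has derivative $m_1$ almost everywhere. Therefore
\[
\int_0^{1-B}X_1\,dA\le\int_\R\rho_1\,d\xi=1=\int_0^{1-B}X_1^0\,dA .
\]
Hence $J_1\le0$. Exchanging the roles of $A$ and $B$ gives $J_2\le0$.

\smallbreak
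\underline{Estimate of $J_3$.}\quad By \eqref{eqMom}, both $l$ and $l^0$ are
integrable against $\Pi$. Fix $C$ and parametrize the segment $A+B=1-C$ by $A$.
On this segment $\Pi$ is proportional to $(AB)^{\nu-1}$. For almost every $C$,
the function $l$ is nondecreasing on the segment and has derivative $m_3$
almost everywhere.

The function $(AB)^\nu$ vanishes at both ends of the segment, and its
derivative is $-\nu(A-B)(AB)^{\nu-1}$. Fubini's theorem, applied on each half
of the segment, gives
\[
\int(AB)^\nu m_3\,dA\le\int(AB)^\nu\,dl=\nu\int(A-B)\,l\,(AB)^{\nu-1}\,dA .
\]
For the smooth function $l^0$ this is an equality. Integrating in $C$ we obtain
$J_3\le0$, and \eqref{eqJ} proves the lemma.
\end{proof}

\textbf{Part (a).} Since $\Phi>0$, we may assume that $f_i\ge0$. After
multiplication by constants, the functions $w_i=f_i^{-1/(\nu+\alpha/2)}$
satisfy \eqref{eqNorm}, because $w_i^{-2\nu}=f_i^p$. Insert
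\[
f_i=\frac1{\Gamma(\nu+\alpha/2)}\int_0^\infty t_i^{\nu+\alpha/2-1}e^{-t_iw_i}\,dt_i
\]
into \eqref{eqRiesz} and substitute $s=z/(t_1t_2)$. By Tonelli's theorem,
\begin{equation}\label{eqLayer}
(f_1,I_\alpha^kf_2)=\frac{2^{-\alpha/2}}{\Gamma(\alpha/2)\Gamma(\nu+\alpha/2)^2}
\int_0^\infty z^{\alpha/2-1}Y(z)\,dz .
\end{equation}
From \eqref{eqW0}, integrating first in $z$, we find
\begin{align*}
\int_0^\infty z^{\alpha/2-1}Y^0(z)\,dz
&=\frac{\Gamma(\frac\alpha2)\Gamma(\nu-\frac\alpha2)}{\Gamma(\nu)}
\int_0^\infty\!\!\int_0^\infty
\frac{(t_1t_2)^{\nu-1}e^{-t_1-t_2}}{(t_1+t_2)^{\nu-\alpha/2}}\,dt_1\,dt_2\\
&=\Gamma(\tfrac\alpha2)\Gamma(\nu-\tfrac\alpha2)\Gamma(\nu+\tfrac\alpha2)\,
\frac{\Gamma(\nu)}{\Gamma(2\nu)}.
\end{align*}
Since $\|f_1\|_p\|f_2\|_p=(\Gamma(\nu)/\Gamma(2\nu))^{1+\alpha/d_k}$,
Lemma~\ref{lemMain} gives \eqref{eqHLS}. Equality holds for $w_1=w_2=w_0$.

Thus $I_\alpha^k\colon L^p\to L^{p'}$ has norm $S(\alpha,d_k)$. The identity
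$\|I^k_{\alpha/2}f\|_2^2=(\bar f,I_\alpha^kf)$ shows that
$I^k_{\alpha/2}\colon L^p\to L^2$ has norm $S(\alpha,d_k)^{1/2}$. By duality,
so does $I^k_{\alpha/2}\colon L^2\to L^{p'}$. Since $\mathcal{S}(\R^d)$ is
dense in $L^p$ and $L^2$, these norms are the constants $\mathbf{c}_k$.

\smallbreak
\textbf{Part (b).} Inequality \eqref{eqHLS} is invariant under dilations. It is
also invariant under translations by vectors of $\mathcal{N}_k$, which preserve
$\mu_k$ and commute with all $T_j$. So the functions listed in the theorem are
extremal.

Conversely, let $f_1,f_2$ give equality. Since $\Phi>0$, each $f_i$ has
constant argument, and we may normalize as in part~(a). By \eqref{eqLayer},
$Y(z)=Y^0(z)$ for almost every $z$. For such $z$, all the inequalities leading
to \eqref{eqPoint} and \eqref{eqJ} are equalities a.e. on $\Sigma$. In
particular $X_i=X_i^0$ and $m_3=m_3^0$, and then $M=M^0$ by
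Lemma~\ref{lemDet}.

Let $\Lambda_i$ be the distribution function of $\rho_i$. For almost every $B$,
the nondecreasing function $A\mapsto\Lambda_1(\partial_A\varphi-\ln(1-B))$
takes values in $(0,1)$, and its derivative $X_1=X_1^0$ has integral $1$. It
therefore equals $\int_0^AX_1^0=\Lambda_0(\partial_A\varphi^0-\ln(1-B))$. Since
$m_1=m_1^0$, the $C^1$-function $\Lambda_1^{-1}\circ\Lambda_0$ has derivative
$1$. The same applies to $\Lambda_2$. Hence there are $b_1,b_2>0$, independent
of $z$, such that
\[
\rho_i(\xi+\ln b_i)=\rho_0(\xi),\qquad
\nabla\varphi=\nabla\varphi^0+(\ln b_1,\ln b_2).
\]
For the functions $V_i=b_iw_i-1$, the first relation means that
\begin{equation}\label{eqV}
\int e^{-tV_i}\,d\mu_k=b_i^{-2\nu}t^{-\nu},\qquad t>0 .
\end{equation}
Letting $t\to\infty$, we see that $\operatorname{ess\,inf}V_i=0$.

Next we use the equality in \eqref{eqW} at $\xi=\nabla\varphi(A,B)$. Put
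$t_1=zA/C$, $t_2=zB/C$ and $s=z/(t_1t_2)$. Then the functions
$F_i=e^{-t_iV_i}$ give equality in \eqref{eqYoung} at time $s/(b_1b_2)$. By
continuity, this holds for all $z>0$ and all $(A,B)\in\Sigma$. By the case of
equality in H\"older's inequality, $H_{s/(b_1b_2)}F_1$ is proportional to
$F_2^{A/(1-A)}$. Here $t_2A/(1-A)=t_1/(1+st_1)$, and $(s,t_1)$ takes every
value in $(0,\infty)^2$. The factor is determined by \eqref{eqV}, and we obtain
\[
H_{s/(b_1b_2)}e^{-tV_1}=\Bigl(\frac{b_2}{b_1}\Bigr)^{2\nu}(1+st)^{-\nu}
e^{-tV_2/(1+st)},\qquad s,t>0 .
\]
Let $s\to0$ and compare essential suprema. This gives $b_1=b_2$ and $V_1=V_2$.

Put $V=V_1/b_1^2$ and $u_s=s^{-\nu}e^{-V/s}$. We have shown that
\[
\int u_s\,d\mu_k=1,\qquad H_su_\varepsilon=u_{s+\varepsilon},\qquad s,\varepsilon>0 .
\]
In particular, $V$ may be taken finite and continuous, with $\inf V=0$. Let
$\kappa$ be a weak-$*$ limit point of the measures $u_\varepsilon\,d\mu_k$ as
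$\varepsilon\to0$. By \eqref{eqCrude}, $h_s(x,\cdot)$ vanishes at infinity, so
$u_s(x)=\int h_s(x,y)\,d\kappa(y)$. By \eqref{eqHeat},
\[
e^{-V(x)/s}=\iint\exp\Bigl(-\frac{|x-\eta|^2+|y|^2-|\eta|^2}{2s}\Bigr)\,
d\mu_y^k(\eta)\,d\kappa(y),\qquad s>0 .
\]
The uniqueness theorem for the Laplace transform shows that, for each $x$,
\[
2V(x)=|x-\eta|^2+|y|^2-|\eta|^2\quad\text{for almost all }(y,\eta).
\]
Using a countable dense set of points $x$, we find $y$ such that, for
$\mu_y^k$-almost every $\eta$, this identity holds for all $x$.

Every such $\eta$ is the unique minimum point $x_0$ of $V$. Since $\inf V=0$,
we conclude that
\[
V(x)=|x-x_0|^2/2,\qquad |y|=|x_0|,\qquad E_k(x,y)=e^{\<x,x_0\>}.
\]
Applying $T_1,\dots,T_d$ to the last identity at $x=0$ gives
\[
y=x_0+\sum_{a\in R_+}2k(a)\frac{\<a,x_0\>}{|a|^2}\,a .
\]
Since $\<y,x_0\>\le|x_0|^2$, it follows that $x_0\in\mathcal{N}_k$. Finally,
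$w_1=w_2=b_1^{-1}+b_1|x-x_0|^2/2$, as required. \hfill$\Box$

\begin{proof}[Proof of Corollary~\ref{corSob}]
Let $p=\frac{2d_k}{d_k+\alpha}$, $q=p'$, and $u=I^k_{\alpha/2}g\ne0$, where
$g=(-\Delta_k)^{\alpha/4}u\in L^2$. For $f=|u|^{q-2}\bar u$,
Theorem~\ref{thmHLS} gives
\[
\|u\|_q\|f\|_p=(f,u)=(I^k_{\alpha/2}f,g)\le S(\alpha,d_k)^{1/2}\|f\|_p\|g\|_2 .
\]
If equality holds, then the pair $\bar f,f$ is extremal in \eqref{eqHLS}, and
$u$ has the stated form. Conversely, let $f$ be one of the positive functions
in Theorem~\ref{thmHLS}\,(b). Then $g=I^k_{\alpha/2}f$ gives equality, and
$u=I_\alpha^kf$ is proportional to $f^{p-1}$. For $\alpha=2$ it remains to note
that $\|(-\Delta_k)^{1/2}u\|_2^2=\sum_j\|T_ju\|_2^2$, by Plancherel's theorem
for the Dunkl transform.
\end{proof}

\section{Proof of Theorem~\ref{thmRange}}

We treat parts (a) and (b) together, with the convention $d_k/p'=0$ for $p=1$.

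\smallbreak
\textbf{Necessity.} Take a nonzero $f\ge0$ in $C_c^\infty(\R^d\setminus\{0\})$.
Testing the inequality on the dilates of $f$ gives \eqref{eqScal}. By
\eqref{eqPhi},
\[
|x|^{-\gamma}I_\alpha^kf(x)\gtrsim|x|^{-\gamma}(1+|x|)^{\alpha-d_k}.
\]
The right-hand side behaves like $|x|^{-\gamma}$ at the origin and like
$|x|^{\beta-d_k/p'-d_k/q}$ at infinity. It belongs to $L^q$ only if
$\gamma<\frac{d_k}q$ and $\beta<\frac{d_k}{p'}$. It belongs to weak $L^q$ only
if the corresponding non-strict inequalities hold.

Let the maximum in the definition of $d_k^*$ be attained at $x_0$, $|x_0|=1$.
By \eqref{eqVol}, $\mu_k(\mathcal{B}(x_0,r))\asymp r^{d_k^*}$ for $r\le1$. For
$r<1/4$ take a smooth $f$ with
$\chi_{\mathcal{B}(x_0,r)}\le f\le\chi_{\mathcal{B}(x_0,2r)}$. By
\eqref{eqLow}, $H_sf\gtrsim1$ on $\mathcal{B}(x_0,r)$ for $4r^2\le s\le8r^2$.
So $I_\alpha^kf\gtrsim r^\alpha$ on this ball. Either of \eqref{eqSW} and
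\eqref{eqWeak} now gives $r^{\alpha+d_k^*/q}\lesssim r^{d_k^*/p}$, and letting
$r\to0$ we obtain \eqref{eqLoc}.

\smallbreak
\textbf{Sufficiency.} As in \cite{SW,GIT}, we separate the region where $|x|$
and $|y|$ are comparable. Let
\[
\widetilde Ig=|x|^{-\gamma}I_\alpha^k(|\cdot|^{-\beta}g),\qquad
\Omega_i=\{x\colon2^i\le|x|<2^{i+1}\},\qquad\chi_i=\chi_{\Omega_i},
\]
where $g\ge0$ and $i\in\mathbb{Z}$.

\smallbreak
\underline{Neighbouring annuli.}\quad We claim that
\begin{equation}\label{eqNear}
\|\chi_i\widetilde I(\chi_jg)\|_q\lesssim\|\chi_jg\|_p,\qquad|i-j|\le1,
\end{equation}
with the weak $L^q$-norm on the left when $p=1$. By \eqref{eqScal} and
homogeneity, we may assume that $i=0$, and then the weights play no role. Put
$f=\chi_jg$ and let $\|f\|_p=1$.

By \eqref{eqCrude}, the part $s>1$ of the integral in \eqref{eqRiesz} is
$\lesssim\|f\|_1\lesssim1$ at every point. If $p=q$, the part $s\le1$ is
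bounded in $L^p$ by contractivity.

Let $p<q$, and put $\alpha_0=d_k^*(\frac1p-\frac1q)\le\alpha$. It suffices to
estimate the operator
\[
\mathcal{I}f=\chi_0\int_0^1s^{\alpha_0/2-1}H_sf\,ds .
\]
Near any point $x_0\ne0$, the factors in \eqref{eqVol} with $\<a,x_0\>\ne0$ are
bounded below. By compactness, $\mu_k(\mathcal{B}(x,r))\gtrsim r^{d_k^*}$ for
$x\in\Omega_0$ and $r\le1$. So \eqref{eqUp} and H\"older's inequality give
$|H_sf|\lesssim s^{-d_k^*/(2p)}$ on $\Omega_0$ for $s\le1$.

For $\tau>0$, split $\mathcal{I}f$ into the parts $s\le\tau$ and $s>\tau$. The
first has $L^p$-norm $\lesssim\tau^{\alpha_0/2}$. The second is at most
$c\,\tau^{-d_k^*/(2q)}$ in absolute value, for some constant $c$. Choose $\tau$
so that the last bound equals $\lambda/2$. Then
\[
\mu_k\{|\mathcal{I}f|>\lambda\}\lesssim\lambda^{-p}\tau^{\alpha_0p/2}
\asymp\lambda^{-q}.
\]
This argument applies to all $f\in L^p$ and to every pair $1\le p<q<\infty$
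with $\frac1p-\frac1q=\alpha_0/d_k^*$. The Marcinkiewicz theorem therefore
gives the strong estimate when $p>1$, and \eqref{eqNear} is proved.

\smallbreak
\underline{Distant annuli.}\quad Let $x\in\Omega_i$, $y\in\Omega_j$ and
$|i-j|\ge2$. By \eqref{eqPhi} and \eqref{eqScal},
\begin{equation}\label{eqFar}
\frac{\Phi(x,y)}{|x|^\gamma|y|^\beta}\lesssim|x|^{-d_k/q}|y|^{-d_k/p'}
\min\Bigl\{\Bigl(\frac{|x|}{|y|}\Bigr)^{d_k/q-\gamma},
\Bigl(\frac{|y|}{|x|}\Bigr)^{d_k/p'-\beta}\Bigr\}.
\end{equation}

In part (a), the number
$\varepsilon=\min\{\frac{d_k}q-\gamma,\frac{d_k}{p'}-\beta\}$ is positive.
H\"older's inequality, \eqref{eqFar} and \eqref{eqNear} give
\[
\|\chi_i\widetilde Ig\|_q\lesssim\sum_j2^{-\varepsilon|i-j|}\|\chi_jg\|_p .
\]
Young's inequality on $\mathbb{Z}$ and the embedding $\ell^p\subset\ell^q$ now
yield $\|\widetilde Ig\|_q\lesssim\|g\|_p$.

In part (b), the right-hand side of \eqref{eqFar} is at most $|x|^{-d_k/q}$.
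The distant annuli therefore contribute $\lesssim|x|^{-d_k/q}\|g\|_1$ to
$\widetilde Ig(x)$, and $|x|^{-d_k/q}$ belongs to weak $L^q$. By
\eqref{eqNear}, the set where the neighbouring annuli contribute more than
$\lambda$ has measure
\[
\lesssim\lambda^{-q}\sum_j\|\chi_jg\|_1^q\le\lambda^{-q}\|g\|_1^q .
\]
This proves \eqref{eqWeak}. \hfill$\Box$

\end{document}
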